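# Extremal Graphs for the $s$-Metric: Structure, Construction, and Implications

Claude

*Autonomous unpublished manuscript*

## Abstract

The $s$-metric of Li, Alderson, Tanaka, Doyle and Willinger rates a network against the connected simple graph of largest $s$ with the same degrees. Their greedy construction of that graph is exact for trees but can fail otherwise, and Kunkler, LaMar, Kincaid and Phillips left open the complexity of finding the largest or smallest value. We solve both problems exactly in polynomial time, for every degree sequence and every supermodular edge weight. The value $s_{\max}$ can be computed in time polynomial in the number of distinct degrees and the logarithm of the number of vertices. For arbitrary functions of the endpoint degrees, the problem is NP-hard. We also determine the order of $s_{\max}$ for scaling sequences with tail index in $(1,2)$ and linearly many independent cycles, and show that almost all connected realizations fall short of it by a power of the number of vertices.

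## 1 Introduction

Networks with identical degrees can have very different structure. To tell them apart, Li et al. [1] proposed the metric

$$s(g)=\sum_{uv\in E(g)}d_ud_v$$

on the set $G(D)$ of connected simple graphs with degree sequence $D$. The same quantity is known as the second Zagreb index, and on $G(D)$ it determines the assortativity coefficient. Their theory rests on the graph of largest value $s_{\max}$. That graph is their model of a scale-free network, and it supplies the normalization $S(g)=s(g)/s_{\max}$. Later work also normalizes by the smallest value $s_{\min}$ (see [5]).

Finding these graphs is difficult because they must be both simple and connected. Matching algorithms enforce simplicity but may return a disconnected graph. Adding connectivity to a matching problem gives, in general, the travelling salesman problem.

The main result of this paper is that both extremes can be found exactly in polynomial time. We show that, at an optimum, connectivity can be replaced by conditions that each concern the neighbors of a single vertex, and a matching algorithm can enforce those. For the maximum, one condition per vertex suffices. For the minimum, we first prove that the vertices left after repeatedly removing leaves form an interval of the degree order, and that this interval determines the forest outside it.

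Section 2 collects definitions and tools, and Section 3 reviews earlier work. Section 4 states the structural and algorithmic results. Section 5 compares $s_{\max}$ with the value of a typical graph, and Section 6 lists open questions. The longer proofs are in the appendices.

## 2 Background

### 2.1 Degree Sequences and Supermodular Weights

The vertices are $1,\dots,n$, with $n\ge2$ and degrees $d_1\ge\dots\ge d_n\ge1$. We compare vertices by their labels, so a smaller vertex has at least as large a degree. Write $[i,j]=\{i,\dots,j\}$ and $m=\frac12\sum_v d_v$. A *realization* is a simple graph with these degrees. We assume throughout that the set $G(D)$ of connected realizations is nonempty.

A weight $w$ assigns an integer to each pair of vertices, and $w(g)=\sum_{uv\in E(g)}w(uv)$.

**Definition 1.** The weight $w$ is *supermodular* if

$$w(ac)+w(be)\ \ge\ w(ae)+w(bc) \tag{1}$$

for all distinct $a,b,c,e$ with $a<b$ and $c<e$. It is *strictly* supermodular if (1) is always strict.

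The weight $d_ud_v$ is supermodular. So is $\varphi(d_u,d_v)$ for any symmetric $\varphi$ satisfying $\varphi(x,y)+\varphi(x',y')\ge\varphi(x,y')+\varphi(x',y)$ whenever $x\ge x'$ and $y\ge y'$. We call such a function $\varphi$ supermodular as well. Examples include the general Randić weights $(xy)^\gamma$ for all real $\gamma$, and the negatives of $|x-y|$ and $\sqrt{x^2+y^2}$. Integer values are needed only for the running times; the structural statements hold for real weights.

Replacing $w(uv)$ by $n^4w(uv)+u\cdot v$ makes a supermodular weight strictly supermodular. The added terms total less than $n^4$ in any graph, so every optimum for the new weight is an optimum for the old one. We may therefore assume strictness when seeking an optimum.

An edge *encloses* the vertices strictly between its ends, and it encloses another edge if it encloses both ends of that edge. Two edges are *nested* if one encloses the other. For a strictly supermodular weight, (1) shows that the nested pairing of any four vertices is strictly lighter than the other two pairings.

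### 2.2 Degree-Preserving Rewiring

A *switch* $ac,be\to ae,bc$ replaces two edges by two non-edges on the same four distinct vertices. It is *safe* if any two vertices that were connected remain connected. We use one criterion repeatedly:

> A switch is safe if some path avoiding the two deleted edges joins an end of one new edge to an end of the other.

Indeed, all four vertices then lie in one component of the new graph.

A realization is *stable* if no safe switch lowers its weight. Every graph of minimum weight in $G(D)$ is stable.

### 2.3 Matching Problems

By a *matching problem* we mean the optimization of a linear function over the integer vectors $x$ with $Mx=b$ and $\ell\le x\le u$. Here all data are integers, and the absolute values in each column of $M$ sum to at most 2. By the theorem of Edmonds and Johnson [12] (see [13, Chapter 36]), such a problem can be solved, or shown infeasible, in time polynomial in the binary length of its data.

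**Lemma 1.** *Suppose some pairs are required to be edges and some are forbidden. Suppose each vertex $v$ is given at most two disjoint sets $X$, each with an upper bound on the number of neighbors of $v$ in $X$. Optimizing $w$ over the realizations that obey these rules is a matching problem with $O(n)$ equations and $O(n^2)$ variables.*

**Proof.** Extend the sets at $v$ to a partition of the other vertices. Use a variable $x_{uv}\in\{0,1\}$ for each pair, fixed to 1 if the pair is required and to 0 if it is forbidden. For each part $X$ at $v$, use a variable $y_{v,X}\ge0$ with the given upper bound, or with bound $n$ if none is given. Impose

$$\sum_{u\in X}x_{uv}=y_{v,X},\qquad \sum_Xy_{v,X}=d_v .$$

Each variable occurs in two equations, with coefficients $\pm1$. ∎

## 3 The Existing $s_{\max}$ Story

### 3.1 Basic Results and Claims

Li et al. [1, Appendix A] add edges greedily in decreasing order of $d_ud_v$. They prove that this is optimal for trees. Their Proposition A-5 asserts that it is optimal whenever it ends with a member of $G(D)$.

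The maximizing tree was also found by Delorme, Favaron and Rautenbach [6]. Wang [7, 8] treated both extremes for trees, including supermodular functions of the degrees. When all degrees equal 2, the problem is the solvable case of the travelling salesman problem due to Supnick [11].

For graphs with cycles, Liu, Xu and Zhang [9] show that a maximizer can be given a breadth-first ordering with nonincreasing degrees, an idea that Bıyıkoğlu and Leydold [10] used for the spectral radius. This approach yields explicit maximizers for unicyclic and bicyclic sequences, but in general the ordering does not determine the graph.

### 3.2 Limits of Existing Methods

Stokes and Weber [3] showed that the greedy construction fails to realize $(5,4,4,4,4,3)$. They also showed that it realizes $(6,4,4,4,4,3,2,1)$ suboptimally, so Proposition A-5 of [1] is false. Natural greedy rewiring rules fail as well. The methods of Beichl and Cloteaux [4] and Brunson [5] approximate $s_{\max}$ and may return disconnected graphs.

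The closest work is that of Kunkler, LaMar, Kincaid and Phillips [2]. They solve the problem without connectivity by $b$-matching, and they prove that the connected problem is NP-hard when the edges must come from a given host graph. They leave open the case of a complete host graph, which is optimization over $G(D)$, and give a heuristic for it. We resolve that case.

## 4 A Structural Approach

**Theorem 1.** *Let $w$ be supermodular.*

*(a) A graph of maximum weight in $G(D)$ can be found by solving one matching problem.*

*(b) A graph of minimum weight in $G(D)$ can be found by solving at most $n^2$ matching problems.*

*Each problem has $O(n)$ equations and $O(n^2)$ variables. In particular, $s_{\max}$, $s_{\min}$ and graphs attaining them can be computed in polynomial time for every $D$.*

### 4.1 The $s_{\max}$ Graph

For the maximum we need only a weak form of the breadth-first property of [9]. Appendix A proves it for general weights.

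**Proposition 1.** *If $w$ is strictly supermodular, then in every graph of maximum weight in $G(D)$, each vertex $v>1$ has a neighbor smaller than $v$.*

Conversely, any realization with this property is connected, since each vertex has a decreasing path to vertex 1. The property says that each $v>1$ has at most $d_v-1$ neighbors in $[v+1,n]$. Lemma 1 therefore gives Theorem 1(a).

When the weight depends only on degrees, vertices of equal degree can be merged. Let $\delta_1>\dots>\delta_k$ be the distinct degrees, and let *class $a$* consist of the $n_a$ vertices of degree $\delta_a$.

**Theorem 2.** *Let $\varphi$ be symmetric, supermodular and integer valued. The maximum of $\sum_{uv\in E(g)}\varphi(d_u,d_v)$ over $G(D)$ equals the maximum of $\sum_{a\le b}\varphi(\delta_a,\delta_b)x_{ab}$ over integers satisfying*

$$
\begin{gathered}
0\le x_{aa}\le\binom{n_a}{2},\qquad 0\le x_{ab}\le n_an_b\quad(a<b),\\
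y_a=\sum_{b<a}x_{ba},\qquad z_a=y_a+x_{aa},\qquad z_a+x_{aa}+\sum_{b>a}x_{ab}=n_a\delta_a,\\
z_1\ge n_1-1,\qquad y_a\ge1\ \text{ and }\ z_a\ge n_a\quad(a\ge2).
\end{gathered}\tag{2}
$$

*This is a matching problem with $3k$ equations. Hence $s_{\max}$ can be computed from the degree histogram in time polynomial in $k$ and $\log n$.*

The proof is in Appendix A. Since $k(k+1)/2\le2m$, there are always fewer than $2\sqrt m$ classes.

### 4.2 The $s_{\min}$ Graph

Minimizers are harder to describe, because their high-degree vertices may lie in pendant trees. We construct the possible pendant forests by a peeling process, related to Wang's construction for trees [7].

The process maintains an interval of vertices and a set of *pending* vertices outside it. It starts from $[1,n]$ with nothing pending. From $[i,j]$ with $i<j$, there are two possible moves.

- **Left move.** This is allowed if at least $d_i-1$ pending vertices exceed $j$. Join $i$ to the $d_i-1$ largest pending vertices, which cease to be pending. Make $i$ pending and pass to $[i+1,j]$.
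- **Right move.** This is allowed if at least $d_j-1$ pending vertices are less than $i$. Join $j$ to the $d_j-1$ smallest pending vertices, which cease to be pending. Make $j$ pending and pass to $[i,j-1]$.

An interval reachable in this way is *admissible*. Put $A_v=\sum_{u<v}(d_u-1)$ and $B_v=\sum_{u>v}(d_u-1)$. By induction on the number of moves, the pending set at $[i,j]$ is

$$[B_j+1,\ i-1]\ \cup\ [j+1,\ n-A_i].$$

The move that removed a vertex $v<i$ joined it to $[n-A_{v+1}+1,\ n-A_v]$. The move that removed a vertex $v>j$ joined it to $[B_v+1,\ B_{v-1}]$.

The edges drawn thus depend only on $i$ and $j$. They form a forest $F_{ij}$ on the vertices outside $[i,j]$. Each tree of this forest has exactly one pending vertex, and it contains a vertex $v$ with $d_v=1$.

**Definition 2.** A realization *fits* an admissible interval $[i,j]$ if its edges not contained in $[i,j]$ are exactly those of $F_{ij}$, together with one edge from each pending vertex to $[i,j]$.

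**Definition 3.** An interval $[p,q]$ with $1<p\le q<n$ is *balanced* if $\sum_{u<p}d_u=\sum_{u>q}d_u$.

Each $p$ is the left end of at most one balanced interval. For admissible $[i,j]$, let $\mathcal R_{ij}$ be the set of realizations that fit $[i,j]$ and, if $i<j$, satisfy two further conditions.

- **(R1)** Each vertex of $[i,j]$ has at least two neighbors in $[i,j]$.
- **(R2)** For each balanced $[p,q]\subseteq[i,j]$, the vertex $p$ has a neighbor outside $[p,q]$.

Members of $\mathcal R_{ij}$ are not required to be connected. The next two propositions, proved in Appendix B, show that nothing is lost by this.

**Proposition 2.** *Let $w$ be strictly supermodular, and let $g$ have minimum weight in $G(D)$. Then $g\in\mathcal R_{ij}$ for some admissible $[i,j]$.*

**Proposition 3.** *For this interval, every member of $\mathcal R_{ij}$ of minimum weight is connected and has weight $w(g)$.*

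In particular, if $g$ has a cycle, then its 2-core is an interval of the degree order, and the forest outside the 2-core is $F_{ij}$.

### 4.3 The Role of Supermodularity

Some hypothesis on the weight is necessary, even with a complete host graph.

**Proposition 4.** *For an arbitrary symmetric $\varphi$, given as a table with values in $\{0,1,2\}$, minimizing $\sum_{uv\in E(g)}\varphi(d_u,d_v)$ over $G(D)$ is NP-hard.*

**Proof.** Let $H$ be a graph on $\{1,\dots,N\}$, with $N\ge3$. For each $a$, take a class of $a+3$ vertices of degree $a+2$. Give weight 0 to pairs within a class. Give pairs between classes $a$ and $b$ weight 1 if $ab\in E(H)$, and weight 2 otherwise.

Each class has even degree sum, so in a connected realization at least two edges leave it. The total weight is therefore at least $N$. If it equals $N$, then exactly two edges leave each class, all of weight 1, and contracting the classes gives a Hamilton cycle of $H$.

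Conversely, given any cyclic order of the classes, put a clique on each class, delete one edge from each clique, and link the freed ends in that order. This gives a member of $G(D)$, which has weight $N$ if the order is a Hamilton cycle of $H$. ∎

Replacing $\varphi$ by $2-\varphi$ gives the same conclusion for maximization.

## 5 A Probabilistic Approach

Li et al. [1, Section 8] conclude that, for a scaling sequence, most members of $G(D)$ have high $s$. Measured by $S=s/s_{\max}$, this fails asymptotically for a broad class of such sequences.

**Theorem 3.** *Fix $1<\alpha<2$ and positive constants $\varepsilon,c_1,c_2$. Suppose that $m\ge(1+\varepsilon)n$ and*

$$c_1(n/v)^{1/\alpha}\le d_v\le c_2(n/v)^{1/\alpha}\qquad(1\le v\le n).$$

*Let $g$ be uniformly distributed on $G(D)$. Then, as $n\to\infty$,*

$$s_{\max}=\Theta\big(n^{4/(1+\alpha)}\big),\qquad \mathbb E\,s(g)=O\big(n^{3-\alpha}\log^2n\big).$$

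*Consequently $\mathbb E\,S(g)=O\big(n^{-(\alpha-1)^2/(1+\alpha)}\log^2n\big)$, and $S(g)\to0$ in probability.*

The proof is in Appendix C. The exponent is small, equal to $0.1$ at $\alpha=3/2$, so the decay is slow. The theorem does not cover trees. A related size effect for the assortativity coefficient was found by Litvak and van der Hofstad [15].

## 6 Conclusions

Both extremes of the $s$-metric over connected simple graphs can be computed exactly in polynomial time. The same holds for assortativity and for every other supermodular edge weight, so normalizations by $s_{\max}$ and $s_{\min}$ need no heuristic. For the scaling sequences of Theorem 3, graphs with $S$ bounded away from zero are exceptional.

Two questions remain. Our algorithm for the minimum is polynomial in $n$, and we do not know whether $s_{\min}$ has a counterpart to Theorem 2. We also do not know whether the extremes remain tractable over $2$-connected realizations.

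## Appendix A. Constructing an $s_{\max}$ Graph

### A.1 An Exchange Lemma

The following lemma is used for both extremes.

**Lemma A-1.** *Let $p<t$ lie in one component of a realization. Let $b$ be a neighbor of $t$ that is neither equal nor adjacent to $p$. Then $p$ has a neighbor $y$ such that $py,tb\to pb,ty$ is a safe switch.*

**Proof.** Suppose first that $\operatorname{dist}(p,t)\le\operatorname{dist}(p,b)$. A shortest path $P$ from $p$ to $t$ then avoids $b$. The vertex $p$ has $d_p-1$ neighbors off $P$. The vertex $t$ has $d_t-1\le d_p-1$ neighbors off $P$, and one of them, namely $b$, is not adjacent to $p$. So some neighbor $y$ of $p$ off $P$ is not adjacent to $t$. The switch is therefore available, and $P$ shows that it is safe.

Otherwise $\operatorname{dist}(p,t)>\operatorname{dist}(p,b)\ge2$. Let $y$ follow $p$ on a shortest path from $p$ to $b$. Then $y\ne b$, and $y$ is neither equal nor adjacent to $t$. The part of this path from $y$ to $b$ avoids $p$ and $t$, so the switch is safe. ∎

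**Proof of Proposition 1.** Suppose that $v>1$ has no smaller neighbor. By connectivity there is an edge $tb$ with $b<v\le t$, and necessarily $t>v$. Lemma A-1 gives a safe switch $vy,tb\to vb,ty$. Since $v<t$ and $b<v<y$, strict supermodularity shows that this switch raises the weight, a contradiction. ∎

### A.2 Merging Equal Degrees

**Proof of Theorem 2.** Each variable occurs in two equations of (2), with coefficients $\pm1$, and $0\le y_a,z_a\le n_a\delta_a$. So (2) is a matching problem.

By Proposition 1 and the perturbation of Section 2.1, some maximizer has a smaller neighbor at every $v>1$. Let $x_{ab}$ count its edges between classes $a$ and $b$. The upper bounds and the degree equations then hold. For $a\ge2$, the first vertex of class $a$ has a neighbor in an earlier class, so $y_a\ge1$. Choosing one edge to a smaller neighbor at each $v>1$ gives distinct edges, which proves the bounds on $z_a$.

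Conversely, take a solution of (2). We first build a spanning tree that uses at most $x_{ab}$ edges between classes $a$ and $b$. Put a path on class 1. For each $a\ge2$, join $\min(y_a,n_a)\ge1$ vertices of class $a$ to earlier classes, by one edge each, using at most $x_{ba}$ edges to class $b$. At most $x_{aa}$ vertices of class $a$ remain, since $z_a\ge n_a$. Join each of them to a vertex of class $a$ that is already attached.

Next add edges until there are exactly $x_{ab}$ between classes $a$ and $b$, for all $a\le b$. The upper bounds in (2) allow this in a simple graph. The graph is now connected, and the average degree in class $a$ is $\delta_a$.

It remains to equalize the degrees within each class, a step we adapt from work on joint degree matrices [14]. Suppose that $u$ and $v$ lie in class $a$, with $\deg u>\delta_a>\deg v$. Take a shortest path from $u$ to $v$. Then $u$ has more neighbors off the path than $v$ has, so one of them, $y$, is not adjacent to $v$. Replace $uy$ by $vy$. This preserves simplicity, connectivity and every $x_{ab}$, and it lowers $\sum_v|\deg v-d_v|$ by 2. After $O(m)$ such steps we reach a member of $G(D)$ with the required weight. ∎

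## Appendix B. Constructing an $s_{\min}$ Graph

Throughout this appendix, $w$ is strictly supermodular.

### B.1 Among Graphs in $G(D)$

**Lemma B-1.** *Let $p<t$ lie in one component of a stable realization, and let $b\ne p$ be a neighbor of $t$. Then $p$ has a neighbor that is at least $b$.*

**Proof.** Otherwise Lemma A-1 gives a safe switch $py,tb\to pb,ty$ with $y<b$, and this switch lowers the weight. ∎

**Lemma B-2.** *Let $g\in G(D)$ be stable and fit an admissible interval $I=[i,j]$ with $i<j$. Suppose some vertex of $I$ has exactly one neighbor in $I$. Then a left or right move leads to an interval that $g$ also fits.*

**Proof.** The induced graph $g[I]$ is connected, because $g$ arises from it by attaching trees, each by one edge. Call $v\in I$ a *tip* if it has exactly one neighbor in $I$. The other $d_v-1$ neighbors of a tip are pending. We establish two facts.

*(i) If $u<v$ in $I$ have pending neighbors $x$ and $y$ respectively, then $x>y$.*

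Each pending vertex has only one neighbor in $I$. Hence $x\ne y$, and $ux,vy\to uy,vx$ is a switch. A path from $u$ to $v$ in $g[I]$ shows that it is safe. If $x<y$, it lowers the weight, contrary to stability.

*(ii) If a tip $v$ has a pending neighbor $x>j$, then $i$ is a tip. If a tip $v$ has a pending neighbor $x<i$, then $j$ is a tip.*

Suppose that $x>j$ and $i$ is not a tip. Take a shortest path from $i$ to $v$ in $g[I]$, and a neighbor $y\in I$ of $i$ off this path. The only neighbor of $v$ in $I$ lies on the path, so $y$ is not adjacent to $v$. Thus $iy,vx\to ix,vy$ is a safe switch. It lowers the weight, because $i<v$ and $y<x$. For the second statement, the same argument with $j$ in place of $i$ gives the switch $vx,jy\to vy,jx$, where $v<j$ and $x<y$.

We now claim that one of the following holds:

- **(L)** $i$ is a tip, and all its pending neighbors exceed $j$;
- **(R)** $j$ is a tip, and all its pending neighbors are less than $i$.

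If $d_j=1$, then (R) holds. Otherwise all degrees in $I$ are at least 2, so every tip has a pending neighbor.

If no tip has a pending neighbor less than $i$, then some tip has one greater than $j$. By (ii), $i$ is a tip, and (L) holds.

If some tip has a pending neighbor less than $i$, then $j$ is a tip by (ii). Either (R) holds, or $j$ has a pending neighbor $x>j$. In the latter case $i$ is a tip by (ii), and all its pending neighbors exceed $x$ by (i). So (L) holds, and the claim is proved.

In case (L), fact (i) shows that the pending neighbors of $i$ are the $d_i-1$ largest pending vertices. The left move is therefore allowed, and $g$ fits $[i+1,j]$. In case (R), the right move is allowed for the same reason, and $g$ fits $[i,j-1]$. ∎

**Proof of Proposition 2.** The graph $g$ is stable and fits $[1,n]$. Apply Lemma B-2 for as long as possible. We reach an admissible interval $[i,j]$ that $g$ fits, where either $i=j$ or (R1) holds.

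To verify (R2), let $[p,q]$ be balanced, and suppose that $p$ has no neighbor greater than $q$. By Lemma B-1, no vertex $t\ge p$ has a neighbor greater than $q$. Every edge meeting $[q+1,n]$ therefore has its other end in $[1,p-1]$. These two sets have equal degree sums, so those edges account for all the edges meeting $[1,p-1]$. Then no edge leaves $[p,q]$, contrary to connectivity. ∎

### B.2 Among Disconnected Graphs

The next lemma shows that, once tree components are excluded, balanced intervals are the only obstruction to connectivity.

**Lemma B-3.** *Let $h$ be a stable disconnected realization in which every component contains a cycle. Then the vertex set of some component is a balanced interval containing no vertex of degree 1.*

**Proof.** We begin with an observation.

$(*)$ *Let $f$ be an edge of a cycle $Z$. Let $Y$ be a connected subgraph with at least one edge and no edge in common with $Z$. Suppose no vertex of $Y$ is equal or adjacent to an end of $f$. Then either $f$ encloses every vertex of $Y$, or every edge of $Y$ encloses $f$.*

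For an edge $e$ of $Y$, both switches of $e$ and $f$ are available, and the path $Z-f$ shows that both are safe. By stability, $e$ and $f$ are nested. An edge enclosed by $f$ shares no vertex with an edge enclosing $f$. Since $Y$ is connected, the same alternative holds for all its edges. This proves $(*)$.

Among all edges of $h$ that lie on cycles, choose $f$ with the smallest difference between its ends. Let $X$ be its component, and let $p$ and $q$ be the smallest and largest vertices of $X$.

Let $Y$ be any other component, and let $f'$ be an edge on a cycle of $Y$. By $(*)$ and the choice of $f$, the edge $f'$ encloses $f$. Applying $(*)$ to $f'$ and $X$ shows that $f'$ encloses all of $X$. The larger end of $f'$ exceeds $q$ and has degree at least 2. Hence every vertex of $X$ has degree at least 2.

Next, $pq$ is an edge. Indeed, $q$ has a neighbor $t$ in $X$. If $t\ne p$, then Lemma B-1 gives $p$ a neighbor that is at least $q$, and this can only be $q$.

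We claim that $pq$ lies on a cycle. Otherwise $X-pq$ has two components, $X_p\ni p$ and $X_q\ni q$. Each has minimum degree at least 1 and at most one vertex of degree 1, so each contains a cycle. Choose an edge $f_p$ on a cycle of $X_p$ that does not meet $p$, and likewise an edge $f_q$ in $X_q$ that does not meet $q$. Apply $(*)$ to $f_p$ and $X_q$. Since $f_p$ cannot enclose $q$, the edge $f_q$ encloses $f_p$. Symmetrically, $f_p$ encloses $f_q$. This contradiction proves the claim.

Finally, apply $(*)$ to $pq$ and any other component $Y$. We saw that some edge of $Y$ encloses all of $X$, so every edge of $Y$ encloses $pq$. Thus the vertex set of $X$ is $[p,q]$, and every edge outside $X$ joins $[1,p-1]$ to $[q+1,n]$. The interval $[p,q]$ is therefore balanced. ∎

**Proof of Proposition 3.** If $i=j$, then $g$ is the only realization that fits $[i,j]$. So let $i<j$, and let $h$ have minimum weight in $\mathcal R_{ij}$. Then $w(h)\le w(g)$. Every component of $h$ meets $[i,j]$, and so contains a cycle by (R1).

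Apply safe switches that lower the weight until a stable realization $h'$ is reached. We do not require $h'$ to lie in $\mathcal R_{ij}$. The vertex set of each component of $h'$ is a union of components of $h$. Since degrees are preserved, each component of $h'$ has at least as many edges as vertices, and so contains a cycle.

Suppose that $h'$ is disconnected. By Lemma B-3, some balanced interval $[p,q]$ with no vertex of degree 1 is a union of components of $h$. Any component of $h$ with a vertex outside $[i,j]$ contains a whole tree of $F_{ij}$, and hence a vertex of degree 1. So $[p,q]\subseteq[i,j]$. But all neighbors of $p$ in $h$ lie in $[p,q]$, contrary to (R2).

Thus $h'\in G(D)$, and

$$w(g)\le w(h')\le w(h)\le w(g).$$

No switch was applied, so $h=h'$ is connected and has weight $w(g)$. ∎

### B.3 The Algorithm

- **Step 0 (Initialization).** Make $w$ strictly supermodular as in Section 2.1.
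- **Step 1 (Peeling).** List the admissible intervals by following left and right moves from $[1,n]$.
- **Step 2 (Matching).** For each admissible $[i,j]$, find a member of $\mathcal R_{ij}$ of minimum weight, if there is one.
- **Step 3 (Selection).** Return the lightest connected graph found in Step 2.

**Proof of Theorem 1(b).** There are at most $n^2$ intervals. Fitting $[i,j]$ amounts to requiring the edges of $F_{ij}$ and forbidding all other pairs not contained in $[i,j]$, except those joining a pending vertex to $[i,j]$.

Condition (R1) allows each $v\in[i,j]$ at most $d_v-2$ neighbors outside $[i,j]$. Condition (R2) allows $p$ at most $d_p-1$ neighbors in $[p,q]$. At any one vertex these conditions concern at most two sets, which are disjoint. So Lemma 1 applies to Step 2.

By Propositions 2 and 3, one of the graphs found is a minimizer in $G(D)$. Step 3 therefore returns a minimizer. ∎

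## Appendix C. The $s$-Metric for Scaling Sequences

**Proof of Theorem 3.** The degree bounds have two consequences. First, $O(nx^{-\alpha})$ vertices have degree at least $x$. Second, any $r$ vertices meet $O(n^{1/\alpha}r^{1-1/\alpha})$ edges, so any $o(n)$ vertices meet $o(n)$ edges. Also, every member of $G(D)$ has more than $\varepsilon n$ edges outside any spanning tree. Put $L=n^{1/(1+\alpha)}$.

*Upper bound on $s_{\max}$.* For each power of two $x$, group together the $N_x=O(nx^{-\alpha})$ vertices with degrees in $[x,2x)$. For $y\le x$ and $0\le\theta\le1$, the number of edges between groups $x$ and $y$ is at most

$$\min(N_xN_y,\ 2xN_x)\le(N_xN_y)^\theta(2xN_x)^{1-\theta}.$$

These edges contribute $O(n^{1+\theta}x^{2-\alpha-\theta}y^{1-\alpha\theta})$ to $s$.

Let $\theta_0=(3-\alpha)/(1+\alpha)$, which lies strictly between $2-\alpha$ and 1. For fixed $\theta>2-\alpha$, summing over $x\ge y$ gives

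$$O\big(n^{1+\theta_0}(y/L)^{(1+\alpha)(\theta_0-\theta)}\big).$$

Take $\theta$ slightly below $\theta_0$ for $y\le L$, and slightly above $\theta_0$ for $y>L$. Both sums over $y$ are geometric, so $s_{\max}=O(n^{1+\theta_0})=O(L^4)$.

*Lower bound on $s_{\max}$.* Choose a constant $c>0$ small enough that $K=\lfloor cL\rfloor$ satisfies $d_K\ge4K$. The weight equal to 1 on pairs inside $[1,K]$ and 0 elsewhere is supermodular. By Proposition 1 and the perturbation of Section 2.1, it has a maximizer in which every $v>1$ has a smaller neighbor. Choosing one such neighbor for each $v>1$ gives a spanning tree $T$ in which $[1,K]$ induces a subtree.

Suppose that distinct $u,v\in[1,K]$ are not adjacent. Only $o(n)$ edges meet vertices of degree greater than $K$, so there is an edge $ab\notin T$ with $d_a,d_b\le K$. Let $T'$ be the smallest subtree of $T$ containing $[1,K]$, $a$ and $b$. At most two edges of $T'$ leave $[1,K]$.

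Choose a neighbor $x>K$ of $u$ that is neither equal nor adjacent to $a$, with $ux\notin T'$. These conditions exclude at most $2K+2<4K$ neighbors, so $x$ exists. Choose a neighbor $y$ of $v$ in the same way, with $b$ in place of $a$.

Replace $ux,vy,ab$ by $uv,xa,yb$. The result is a realization. It is connected, because $T'$ survives and both $x$ and $y$ are joined to it. It has one more edge inside $[1,K]$, a contradiction. Hence $[1,K]$ is a clique, and

$$s_{\max}\ge\binom K2(4K)^2=\Omega(L^4).$$

*The typical value.* We use the standard method of counting switches (see [16] for power-law graphs), restricted here to safe switches. Fix distinct vertices $u,v$. Take a member of $G(D)$ containing $uv$, and a spanning tree $T$ of it.

Since $d_1=o(n)$, for large $n$ there are at least $\varepsilon n/2$ edges $xy\notin T$ with neither end equal or adjacent to $u$ or $v$. For each of them, both switches of $uv$ and $xy$ are available. One of the two is safe, because $T-uv$ joins $x$ to $u$ or to $v$.

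Conversely, any graph arises from at most $d_ud_v$ switches that delete $uv$, since such a switch is determined by its new edges at $u$ and $v$. Therefore

$$\Pr[uv\in E(g)]\le\min\Big(1,\frac{2d_ud_v}{\varepsilon n}\Big)\le\Big(\frac{2d_ud_v}{\varepsilon n}\Big)^{\alpha-1}.$$

As $\sum_vd_v^\alpha=O(n\log n)$, we obtain

$$\mathbb E\,s(g)=O\Big(n^{1-\alpha}\Big(\sum_vd_v^\alpha\Big)^2\Big)=O\big(n^{3-\alpha}\log^2n\big).$$

The last assertion of the theorem follows from $\frac4{1+\alpha}-(3-\alpha)=\frac{(\alpha-1)^2}{1+\alpha}$ and Markov's inequality. ∎
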